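\documentclass[12pt,a4paper]{article}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}
\numberwithin{theorem}{section}
\numberwithin{lemma}{section}
\numberwithin{proposition}{section}
\numberwithin{remark}{section}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\rot}{rot}
\newcommand{\R}{\mathbb R}

\begin{document}
\title{A short proof of the pointwise decay of Navier-Stokes flow
around an oscillating obstacle}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Hishida's theorem on the existence and the
spatial decay, with wake, of small Navier-Stokes flow outside a moving
rigid body in 3D. The flow is obtained by a single contraction in a
space whose weight is the parabolic potential of the path of the body.
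The wake is then read off from an elementary integral. The decay proof
needs neither the pressure, nor a reduction to the whole space, nor
anisotropic convolution estimates. It also gives a smallness condition
that depends only on the domain, and it covers every small time-periodic
rigid motion.
\end{abstract}

\section{Introduction}

Consider a rigid body that moves in a prescribed way through a viscous
incompressible fluid. Seen from the body, the fluid fills a fixed exterior
domain $D\subset\R^3$. We assume that $\partial D\in C^{1,1}$ and that
$\R^3\setminus D$ lies in the open unit ball $B_1$. If $\eta(t)$ and
$\omega(t)$ are the translational and angular velocities of the body and
$a(x,t)=\eta(t)+\omega(t)\times x$, then the fluid velocity $\mathcal U$
and the pressure $p$ satisfy
\begin{equation}
\begin{split}
&\partial_t\mathcal U+\mathcal U\cdot\nabla\mathcal U
=\Delta\mathcal U+a\cdot\nabla\mathcal U-\omega\times\mathcal U-\nabla p,
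\qquad \Div\mathcal U=0 \quad\mbox{in $D\times\R$},\\
&\mathcal U|_{\partial D}=a,\qquad
\mathcal U\to0\quad\mbox{as $|x|\to\infty$}.
\end{split}
\label{NS}
\end{equation}
The question is how fast $\mathcal U$ decays in $x$, uniformly in $t$.

For slow steady translation, Finn \cite{Fi} found a flow that decays like
$|x|^{-1}$ inside a wake and faster outside it. For periodic $\eta$ and
$\omega$, periodic flows were constructed by Galdi and Silvestre \cite{GS},
without a decay rate. Galdi (see \cite{Ga} and the papers cited there)
obtained the rate, with the wake, for small periodic motions in which one
of $\eta,\omega$ vanishes or both keep a common fixed direction.

Hishida \cite{Hi22} unified these cases. Let $\Phi(t,s)$ be the orthogonal
matrices defined by $\partial_t\Phi(t,s)e=-\omega(t)\times\Phi(t,s)e$ and
$\Phi(s,s)=I$. For small motions, periodic or not, he constructed a unique
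small solution with values in $L^{3,\infty}$, and he proved that
\begin{equation}
\sup_{t\in\R}|\mathcal U(x,t)|
=O\big(|x|^{-1}(1+|\zeta||x|+\zeta\cdot x)^{-1}\big)
\qquad(|x|\to\infty)
\label{decay}
\end{equation}
if there is a constant vector $\zeta$ with $\omega(t)\times\zeta\equiv0$ and
\begin{equation}
\sup_{s<t}\left|\int_s^t\{\Phi(t,\tau)\eta(\tau)-\zeta\}\,d\tau\right|<\infty.
\label{cond}
\end{equation}
We know of no simpler proof in the later literature. A recent account,
which also reports gradient estimates due to Takahashi, is found in the
introduction of Asami \cite{As}.

The proof in \cite{Hi22} has several stages. A weak solution is
constructed following Yamazaki \cite{Y}. Its regularity is raised through
an auxiliary fixed point and through local initial value problems, and the
pressure is recovered. The flow is then transferred to $\R^3$ with the
Bogovskii operator and a density lemma in a weighted space. Finally it is
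constructed once more, with the help of anisotropic convolution estimates
such as those in \cite{Fa,KNP}, and the two flows are identified.

We replace these stages by one contraction. Let
\begin{equation}
\xi_{s,t}(x)=\Phi(s,t)\Big(x+\int_s^t\Phi(t,\tau)\eta(\tau)\,d\tau\Big).
\label{xi}
\end{equation}
This is the position at time $s$, seen from the body, of the point of the
inertial frame that is seen at $x$ at time $t$. Our weight is
\begin{equation}
W(x,t)=\int_{-\infty}^t\big(1+|\xi_{s,t}(x)|^2+t-s\big)^{-3/2}\,ds.
\label{W}
\end{equation}
Two observations make the proof short. First, if $W$ is kept in this
integral form, the convolution estimate for the nonlinear term follows from
H\"older's inequality, whatever the motion is (Lemma \ref{weight}).
Secondly, the linear problem can be tested with a solenoidal truncation of
the Stokes kernel centered at $\xi_{s,t}(x)$. The error made near the body
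is then bounded by the integrand of \eqref{W} (Proposition \ref{linear}).
Since only the test field is truncated, the pressure and the time
derivative of the solution never appear. It follows that
$|\mathcal U|\leq CW$ for all small motions, and \eqref{cond} is used only
to evaluate $W$.

We keep the formulation of \cite{Hi22}. As in that paper, we take for
granted the unweighted theory of the linearized evolution operator from
\cite{HR,Hi18,Hi20}, which is stated in subsection 2.2. No result proved in
\cite{Hi22} is used. Several ideas come from elsewhere. The uniqueness
argument is Yamazaki's \cite{Y}. The moving kernel and the integral in
\eqref{xi} appear in \cite{Hi22}, and subsection 3.4 condenses an argument
given there. Solenoidal truncations of fundamental solutions go back to
Fujita \cite{Fu}; for representation formulas of periodic flows that
involve the surface stress, see Eiter and Silvestre \cite{ES}. Solving a
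quadratic equation under a potential that dominates the potential of its
own square is a method of Kalton and Verbitsky \cite{KV}, which
Lemari\'e-Rieusset \cite{LR} applied to the Navier-Stokes system in $\R^3$.

Section 2 states the known linear facts and the two theorems. Section 3
constructs the flow with the bound by $W$, and section 4 derives the wake.

\section{Results}

\noindent{\bf 2.1. Notation}
\medskip

Let $B_R=\{|x|<R\}$ and $D_R=D\cap B_R$. The norms of $L^q(D)$ and of the
Lorentz space $L^{q,r}(D)$ are $\|\cdot\|_q$ and $\|\cdot\|_{q,r}$, and
$\langle\cdot,\cdot\rangle$ is the pairing over $D$. For $1<q<\infty$, the
space $L^q_\sigma(D)$ is the closure of the solenoidal test fields
$C^\infty_{0,\sigma}(D)$. It consists of the solenoidal $L^q$ fields with
zero normal trace, and $P$ is the Helmholtz projection onto it. The space
$L^{3,\infty}_\sigma(D)=PL^{3,\infty}(D)$ is the dual of
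$L^{3/2,1}_\sigma(D)$, in which $C^\infty_{0,\sigma}(D)$ is dense
\cite[Section 5]{BM}. We write $BC$ for bounded and continuous, and the
subscripts $w$ and $w^*$ refer to the weak and weak* topologies. For
tensors, $(u\otimes v)_{ij}=u_iv_j$, $(\nabla u)_{ij}=\partial_ju_i$ and
$(\Div G)_i=\sum_j\partial_jG_{ij}$.

We fix $\varphi\in C_0^\infty(B_2)$ with $\varphi=1$ on $B_1$. Throughout,
\[
\eta,\omega\in C^1(\R;\R^3),\qquad
\varepsilon:=\sup_{t\in\R}\big(|\eta|+|\omega|+|\eta'|+|\omega'|\big)\leq1.
\]
Constants $c,C>0$ depend only on $D$, on $\varphi$, and on the exponents
and the radius $R$ in the estimate at hand. They never depend on the motion.
\medskip

\noindent{\bf 2.2. Evolution operator}
\medskip

We use the following facts. They are published for $s\geq0$ with constants
that depend on the motion only through a bound of its H\"older norm, so
they hold for all $s\in\R$ by translation in time. Put
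$\kappa=\frac32(\frac1q-\frac1r)$.

There is a family $\{T(t,s)\}_{t\geq s}$ of bounded operators on
$L^q_\sigma(D)$, $1<q<\infty$, which is consistent in $q$, strongly
continuous in $(t,s)$, and satisfies $T(s,s)=I$ and
$T(t,\tau)T(\tau,s)=T(t,s)$. For $w\in C^\infty_{0,\sigma}(D)$ and $q>3/2$,
the function $v(t)=T(t,s)w$ belongs to $C^1((s,\infty);L^q_\sigma(D))$, and
\begin{equation}
\begin{split}
&v(t)\in W^{1,q}_0(D)\cap W^{2,q}(D),\qquad |x|\nabla v(t)\in L^q(D),\\
&\partial_tv=P(\Delta v+a\cdot\nabla v-\omega\times v)
\end{split}
\label{strong}
\end{equation}
for $t>s$; see \cite{HR} and \cite[Proposition 2.1]{Hi20}. The adjoint
$T(t,s)^*$ solves the backward adjoint problem with zero boundary values.
If $\eta,\omega$ have period $l$, then $T(t+l,s+l)=T(t,s)$, because both
sides solve the same initial value problem.

By \cite{Hi18} and \cite[Proposition 2.2, Theorem 2.1]{Hi20}, for
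$w\in L^q_\sigma(D)$,
\begin{align}
\|T(t,s)w\|_{W^{1,r}_0(D)}&\leq C(t-s)^{-1/2-\kappa}\|w\|_q
&&(\tfrac32<q\leq r<\infty,\ 0<t-s\leq2),
\label{smooth}\\
\|\nabla T(t,s)^*w\|_r&\leq C(t-s)^{-1/2-\kappa}\|w\|_q
&&(1<q\leq r\leq3,\ t>s).
\notag
\end{align}
Since
$\langle T(t,s)P\Div G,\psi\rangle=-\langle G,\nabla T(t,s)^*\psi\rangle$,
the second estimate gives
\begin{equation}
\|T(t,s)P\Div G\|_r\leq C(t-s)^{-1/2-\kappa}\|G\|_q
\qquad(\tfrac32\leq q\leq r<\infty,\ t>s).
\label{div}
\end{equation}

Two further facts are needed only for the side assertions of Theorem
\ref{main1}. Uniqueness uses \cite[Theorem 2.2]{Hi20}:
\begin{equation}
\int_{-\infty}^t\|\nabla T(t,s)^*\psi\|_{3,1}\,ds\leq C\|\psi\|_{3/2,1},
\qquad\psi\in L^{3/2,1}_\sigma(D).
\label{yam}
\end{equation}
Regularity in time uses \cite[Proposition 5.1]{Hi20}: for $3<q<\infty$,
$R>2$ and $w\in L^q_\sigma(D)$, we have
$T(\cdot,s)w\in C^1((s,\infty);W^{-1,q}(D_R))$ and
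\begin{equation}
\|\partial_tT(t,s)w\|_{W^{-1,q}(D_R)}\leq C(t-s)^{-(1+1/q)/2}\|w\|_q
\qquad(0<t-s\leq2).
\label{dt}
\end{equation}

\noindent{\bf 2.3. Main results}
\medskip

As in \cite{Hi22}, write $\mathcal U=b+u$, where $b=\rot h$ and
$h=\frac12\varphi(\eta\times x-|x|^2\omega)$, so that $b=a$ on $B_1$. The
lift $b$ produces the force
\[
f=\Delta b+a\cdot\nabla b-\omega\times b-b\cdot\nabla b-\partial_tb.
\]
With $H_{ij}=\sum_k\epsilon_{ijk}h_k$ we have $b=\Div H$, and hence
\[
f=\Div F,\qquad
F=\nabla b+b\otimes a-(\omega\times x)\otimes b-b\otimes b-\partial_tH.
\]
The fields $b,\nabla b,F,f$ are continuous in $(x,t)$, supported in $B_2$
and bounded by $C\varepsilon$. Problem \eqref{NS} becomes
\begin{equation}
u(t)=\int_{-\infty}^tT(t,s)P\Div N(u)(s)\,ds,\qquad
N(u):=F-u\otimes u-u\otimes b-b\otimes u.
\label{int}
\end{equation}
A {\em solution} is a function $u\in BC(\R;L^q_\sigma(D))$, for some
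$q\in(3,\infty)$, that satisfies \eqref{int} with a Bochner integral. A
{\em weak solution} is a function $u\in L^\infty(\R;L^{3,\infty}_\sigma(D))$
such that
\[
\langle u(t),\psi\rangle
=-\int_{-\infty}^t\langle N(u)(s),\nabla T(t,s)^*\psi\rangle\,ds
\qquad\mbox{for all $\psi\in C^\infty_{0,\sigma}(D)$}.
\]
Both notions depend on $F$ only through $f$, so they agree with those of
\cite{Hi22}. A solution that is bounded in $L^{3,\infty}_\sigma(D)$ is a
weak solution.

\begin{theorem}
There are $\delta\in(0,1]$ and $\rho>0$, depending only on $D$, such that
for $\varepsilon\leq\delta$ equation \eqref{int} has a solution $u$ with
\begin{equation}
|u(x,t)|\leq C\varepsilon\,W(x,t)\qquad(x\in D,\ t\in\R).
\label{bound}
\end{equation}
It has the following further properties.
\begin{enumerate}
\item[(i)] For every $q\in(3,\infty)$, \eqref{int} holds in $L^q_\sigma(D)$,
\[
u\in BC_{w^*}(\R;L^{3,\infty}_\sigma(D))\cap BC(\R;L^q_\sigma(D))
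\cap BC_w(\R;W^{1,q}_0(D)),
\]
and $\|u(t)\|_{3,\infty}+\|u(t)\|_q+\|\nabla u(t)\|_q\leq C\varepsilon$ for
all $t$.
\item[(ii)] It is the unique weak solution with
$\sup_t\|u(t)\|_{3,\infty}\leq\rho$.
\item[(iii)] Let $R>2$ and $1<r<\infty$, and normalize the associated
pressure by $\int_{D_R}p(t)\,dx=0$. Then
$u\in C^1_w(\R;W^{-1,r}(D_R))$, $p\in BC_w(\R;L^r(D_R))$, and
\[
\|\partial_tu(t)\|_{W^{-1,r}(D_R)}+\|p(t)\|_{L^r(D_R)}\leq C\varepsilon
\qquad(t\in\R).
\]
\item[(iv)] If $\eta$ and $\omega$ have period $l$, so do $u$ and $p$.
\end{enumerate}
\label{main1}
\end{theorem}

\begin{theorem}
Let $\varepsilon\leq\delta$, and suppose that $\zeta:\R\to\R^3$ satisfies
\begin{equation}
M:=\sup_{s<t}\left|\int_s^t\Phi(t,\tau)\eta(\tau)\,d\tau-(t-s)\zeta(t)\right|
<\infty.
\label{M}
\end{equation}
Then the solution of Theorem \ref{main1} obeys
\begin{equation}
|u(x,t)|\leq\frac{C(1+M)^3\,\varepsilon}
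{(1+|x|)\big(1+|\zeta(t)||x|+\zeta(t)\cdot x\big)}
\qquad(x\in D,\ t\in\R).
\label{wake}
\end{equation}
If $\eta$ and $\omega$ have period $l$, then \eqref{M} always holds with an
$l$-periodic $\zeta$.
\label{main2}
\end{theorem}

\begin{remark}
Theorem \ref{main1} contains Theorem 2.1 and Corollary 2.1 of \cite{Hi22}.
For constant $\zeta$, condition \eqref{M} is \eqref{cond}, and \eqref{wake}
gives \eqref{decay}, which is Theorem 2.2 of \cite{Hi22}. Here no further
smallness depending on $M$ or $\zeta$ is required. The hypothesis
$\omega\times\zeta\equiv0$ is not used either; it is in fact automatic,
since dividing by $t-s$ in \eqref{M} and letting $s\to-\infty$ shows that
$\zeta(t)=\Phi(t,0)\zeta(0)$. The last assertion of Theorem \ref{main2}
gives the rate $|x|^{-1}$ for all small periodic motions, which we have not
found in the literature.
\end{remark}

\section{Proof of Theorem \ref{main1}}

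\noindent{\bf 3.1. The weight}
\medskip

By \eqref{xi}, the maps $\xi_{s,t}$ are isometries of $\R^3$ and form the
flow of $\partial_s\xi=-a(\xi,s)$. Thus
\begin{equation}
\xi_{t,t}(x)=x,\qquad \xi_{\sigma,s}\circ\xi_{s,t}=\xi_{\sigma,t},\qquad
\big||\xi_{s,t}(x)|-|x|\big|\leq|t-s|.
\label{flow}
\end{equation}

\begin{lemma}
We have $c(1+|x|)^{-3}\leq W(x,t)\leq2$. The function $W(\cdot,t)$ is
bounded, uniformly in $t$, in $L^{3,\infty}(\R^3)$ and hence in
$L^q(\R^3)$ for every $q>3$. Moreover,
\begin{equation}
\int_{-\infty}^t\int_{\R^3}
\frac{W(y,s)^2}{(|y-\xi_{s,t}(x)|^2+t-s)^2}\,dy\,ds\leq CW(x,t).
\label{conv}
\end{equation}
\label{weight}
\end{lemma}

\begin{proof}
The upper bound is clear. The lower bound comes from the part $t-s\leq1$ of
\eqref{W} and from \eqref{flow}. Given $\lambda>0$, the part
$t-s>\lambda^{-2}$ of \eqref{W} is at most $2\lambda$. The rest has
$L^2(\R^3)$ norm at most
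$C\int_0^{\lambda^{-2}}\tau^{-3/4}d\tau=C\lambda^{-1/2}$. Chebyshev's
inequality gives $|\{W(\cdot,t)>3\lambda\}|\leq C\lambda^{-3}$.

To prove \eqref{conv}, write $W(y,s)=\int_{-\infty}^sk(\sigma)\,d\sigma$ as
in \eqref{W}. Since $k(\sigma)\leq(1+s-\sigma)^{-3/2}$,
\[
W(y,s)^2=2\int_{-\infty}^sk(\sigma)\int_{-\infty}^\sigma k(\sigma')\,
d\sigma'\,d\sigma
\leq4\int_{-\infty}^s\frac{k(\sigma)}{(1+s-\sigma)^{1/2}}\,d\sigma.
\]
Insert this into \eqref{conv}, and for fixed $\sigma$ substitute
$z=\xi_{\sigma,s}(y)$ and $\tau=1+s-\sigma$. By \eqref{flow},
$|y-\xi_{s,t}(x)|=|z-\xi_{\sigma,t}(x)|$. So the left side of \eqref{conv}
is at most $4\int_{-\infty}^tJ(\xi_{\sigma,t}(x),1+t-\sigma)\,d\sigma$,
where
\[
J(z_0,\theta)=\int_0^\theta\!\int_{\R^3}
\frac{dz\,d\tau}{\tau^{1/2}\alpha^4\beta^3},\qquad
\alpha=(|z-z_0|^2+\theta-\tau)^{1/2},\quad\beta=(|z|^2+\tau)^{1/2}.
\]
It remains to show that $J(z_0,\theta)\leq C(|z_0|^2+\theta)^{-3/2}$. We
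have $(|z_0|^2+\theta)^{3/2}\leq C(\alpha^3+\beta^3)$, and by scaling
$\int\alpha^{-4}dz=C(\theta-\tau)^{-1/2}$ and
$\int\beta^{-4}dz=C\tau^{-1/2}$. H\"older's inequality now yields
\begin{align*}
(|z_0|^2+\theta)^{3/2}J(z_0,\theta)
&\leq C\int_0^\theta\tau^{-1/2}\int_{\R^3}
\big(\alpha^{-1}\beta^{-3}+\alpha^{-4}\big)\,dz\,d\tau\\
&\leq C\int_0^\theta\big(\tau^{-7/8}(\theta-\tau)^{-1/8}
+\tau^{-1/2}(\theta-\tau)^{-1/2}\big)\,d\tau,
\end{align*}
and the last integral is finite and independent of $\theta$.
\end{proof}

\noindent{\bf 3.2. The linear problem}
\medskip

Let $\Gamma(z,\tau)=(4\pi\tau)^{-3/2}e^{-|z|^2/4\tau}$. The Stokes kernel
\[
E(z,\tau)=\Gamma(z,\tau)I+\int_\tau^\infty\nabla^2\Gamma(z,\sigma)\,d\sigma
\]
has solenoidal columns, solves $\partial_\tau E=\Delta E$, and satisfies
\begin{equation}
|\nabla^jE(z,\tau)|\leq C_j(|z|^2+\tau)^{-(3+j)/2}.
\label{E}
\end{equation}
For rotations $O$ we have $E(Oz,\tau)O=OE(z,\tau)$. Differentiating this at
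$O=I$ gives
\begin{equation}
(\omega\times z)\cdot\nabla(Ee)+E(\omega\times e)=\omega\times Ee
\qquad(\omega,e\in\R^3).
\label{cov}
\end{equation}

\begin{proposition}
Let $G\in C(\R;L^2(D))$ be a tensor field with $|G|\leq W^2$ and
$\sup_t\|\Div G(t)\|_3\leq1$. Then for every $q\in(3,\infty)$,
\[
u(t)=(\Lambda G)(t):=\int_{-\infty}^tT(t,s)P\Div G(s)\,ds
\]
is a Bochner integral in $L^q_\sigma(D)$, and
\[
u\in C(\R;L^q_\sigma(D)),\qquad \|u(t)\|_{W^{1,q}_0(D)}\leq C,\qquad
|u|\leq CW.
\]
\label{linear}
\end{proposition}

\begin{proof}
{\em Step 1. Unweighted bounds.}
The function $g=\Div G$ is weakly continuous in $L^3(D)$, hence measurable.
By Lemma \ref{weight}, $\|G(s)\|_m\leq C$ for every $m>3/2$. Apply
\eqref{div} from $L^q$ to $L^q$ when $t-s<1$, and from $L^m$ to $L^q$ with
$\frac13+\frac1q<\frac1m<\frac23$ when $t-s>1$. This shows that the
integral converges and that $\|u(t)\|_q\leq C$. For $\tau<t$,
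\begin{equation}
u(t)=T(t,\tau)u(\tau)+\int_\tau^tT(t,s)Pg(s)\,ds.
\label{duh}
\end{equation}
The first term is continuous in $t$, and by \eqref{div} the second has
$L^q$ norm at most $C(t-\tau)^{1/2}$. Taking $\tau$ close to a given time,
we see that $u$ is continuous in $L^q$. With $\tau=t-1$, \eqref{smooth}
gives
\[
\|u(t)\|_{W^{1,q}_0(D)}\leq C\|u(t-1)\|_q
+C\int_{t-1}^t(t-s)^{-1+3/(2q)}\|g(s)\|_3\,ds\leq C.
\]
In particular $u(t)$ is continuous in $x$ and $|u|\leq C$. Therefore
$|u|\leq CW$ for $|x|\leq4$.

\smallskip
{\em Step 2. Weak form.}
Set $\mathcal L=\partial_s+\Delta-a\cdot\nabla+\omega\times$. Let
$\Psi(y,s)$, $s\leq t$, be $C^1$ in $s$, smooth and solenoidal in $y$, and
zero near $\R^3\setminus D$. Assume that $\Psi$, $\partial_s\Psi$,
$|y|\nabla\Psi$ and $\nabla^2\Psi$ are $O(|y|^{-3})$, locally uniformly in
$s$. We claim that
\begin{equation}
\langle u(t),\Psi(t)\rangle-\langle u(\tau),\Psi(\tau)\rangle
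=\int_\tau^t\big(\langle u,\mathcal L\Psi\rangle
-\langle G,\nabla\Psi\rangle\big)\,ds.
\label{weak}
\end{equation}
Indeed, for $w\in C^\infty_{0,\sigma}(D)$, \eqref{strong} and integration
by parts give
\[
\langle T(t,\sigma)w,\Psi(t)\rangle-\langle w,\Psi(\sigma)\rangle
=\int_\sigma^t\langle T(s,\sigma)w,\mathcal L\Psi(s)\rangle\,ds.
\]
The drift leaves no term at infinity, because $|a|\leq1+|y|$ and
$T(s,\sigma)w\cdot\Psi(s)$ is integrable. Since $\Psi$ and $\mathcal L\Psi$
lie in $L^m$ for every $m>1$, this identity extends by density to
$w\in L^r_\sigma(D)$, $1<r<\infty$. Use it with $w=u(\tau)$, $\sigma=\tau$,
and with $w=Pg(\sigma)$, integrating the latter over $\sigma\in(\tau,t)$.
By \eqref{duh} and Fubini's theorem, the sum is \eqref{weak}.

\smallskip
{\em Step 3. The test field.}
Fix $(x,t)$ with $|x|\geq4$, a unit vector $e$ and $\mu>0$. For $s\leq t$
put $\xi(s)=\xi_{s,t}(x)$ and
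\[
\phi(y,s)=E\big(y-\xi(s),\,t-s+\mu\big)\Phi(s,t)e,\qquad
k(s)=(1+|\xi(s)|^2+t-s)^{-3/2}.
\]
The relations $\partial_\tau E=\Delta E$, $\xi'=-a(\xi,s)$ and \eqref{cov}
give
\[
\mathcal L\phi=-\big(\omega\times(y-\xi)\big)\cdot\nabla\phi
-E\big(\omega\times\Phi(s,t)e\big)+\omega\times\phi=0.
\]
For $|y|\leq2$, \eqref{flow} gives $|y-\xi(s)|+t-s\geq2$. Hence
$d:=|y-\xi(s)|^2+t-s\geq1$, and $1+|\xi(s)|^2+t-s\leq9+2d\leq11d$. By
\eqref{E} and $\mathcal L\phi=0$,
\begin{equation}
|\phi|+|\nabla\phi|+|\nabla^2\phi|+|\partial_s\phi|\leq Ck(s)
\qquad(|y|\leq2),
\label{near}
\end{equation}
uniformly in $\mu$.

Since $\Div\phi=0$, we have
$\rot_y\big(\phi(\lambda y,s)\times\lambda y\big)
=\partial_\lambda\big(\lambda^2\phi(\lambda y,s)\big)$. This gives
Poincar\'e's formula $\phi=\rot A$ with
$A(y,s)=\int_0^1\phi(\lambda y,s)\times\lambda y\,d\lambda$. The field
\[
\phi_0:=\rot(\varphi A)=\varphi\phi+\nabla\varphi\times A
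\]
is solenoidal, is supported in $B_2$, equals $\phi$ on $B_1$, and involves
only the values of $\phi$ in $B_2$. So \eqref{near} implies
\begin{equation}
|\phi_0|+|\nabla\phi_0|+|\mathcal L\phi_0|\leq Ck(s).
\label{err}
\end{equation}

\smallskip
{\em Step 4. The pointwise bound.}
By \eqref{E}, $\Psi=\phi-\phi_0$ is admissible in \eqref{weak}. Moreover
$\|\Psi(\tau)\|_{4/3}\leq C(t-\tau)^{-3/8}$ for $t-\tau\geq1$, while
$\|u(\tau)\|_4\leq C$. Letting $\tau\to-\infty$, we get
\[
\langle u(t),\phi(t)\rangle=\langle u(t),\phi_0(t)\rangle
+\int_{-\infty}^t\big(\langle G,\nabla\phi_0\rangle
-\langle u,\mathcal L\phi_0\rangle-\langle G,\nabla\phi\rangle\big)\,ds.
\]
Since $u$ and $G$ are bounded, \eqref{err} shows that the terms with
$\phi_0$ contribute at most
\[
Ck(t)+C\int_{-\infty}^tk(s)\,ds=C(1+|x|^2)^{-3/2}+CW(x,t)\leq CW(x,t).
\]
The term with $\nabla\phi$ contributes at most $CW(x,t)$, by \eqref{E} with
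$j=1$ and \eqref{conv}. Finally, $\phi(t)$ is the sum of
$\Gamma(\cdot-x,\mu)e$ and a gradient in $L^{4/3}$, and such a gradient
annihilates $L^4_\sigma(D)$. Thus
\[
\langle u(t),\phi(t)\rangle=\int_D\Gamma(y-x,\mu)\,u(y,t)\cdot e\,dy
\longrightarrow u(x,t)\cdot e\qquad(\mu\to0).
\]
As $e$ is arbitrary, $|u(x,t)|\leq CW(x,t)$.
\end{proof}

\noindent{\bf 3.3. Existence and uniqueness}
\medskip

Let $X$ be the Banach space of all $u\in C(\R;L^4_\sigma(D))$ for which
\[
[u]:=\sup_{t\in\R}\big(\|u(t)/W(t)\|_\infty+\|\nabla u(t)\|_4\big)<\infty.
\]
The lower bound for $W$ gives $[b]\leq C\varepsilon$ and
$|F|\leq C\varepsilon W^2$. If each of $u,v$ belongs to $X$ or equals $b$,
then $u\otimes v\in C(\R;L^2(D))$ and
\[
|u\otimes v|\leq[u][v]W^2,\qquad
\|\Div(u\otimes v)\|_3\leq\|v\|_{12}\|\nabla u\|_4\leq C[u][v].
\]
By Proposition \ref{linear}, $u\mapsto\Lambda N(u)$ maps $X$ into itself,
with
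\begin{align*}
[\Lambda N(u)]&\leq C_0\big(\varepsilon+\varepsilon[u]+[u]^2\big),\\
[\Lambda N(u)-\Lambda N(v)]&\leq C_0\big(\varepsilon+[u]+[v]\big)[u-v].
\end{align*}
For small $\delta$ and $\varepsilon\leq\delta$, this map is a contraction
of the ball $[u]\leq2C_0\varepsilon$. Its fixed point solves \eqref{int}
and satisfies \eqref{bound}.

Lemma \ref{weight} now gives $\|u(t)\|_{3,\infty}\leq C\varepsilon$.
Proposition \ref{linear}, applied to $N(u)$ divided by $C\varepsilon$,
gives the other bounds in (i) and the continuity in $L^q_\sigma(D)$. The
weak and weak* continuity in (i) follow from these by density.

Let $v$ be a weak solution with $\sup_t\|v(t)\|_{3,\infty}\leq\rho$. By
\eqref{yam}, duality and H\"older's inequality in Lorentz spaces,
\[
\sup_t\|u-v\|_{3,\infty}\leq C\sup_t\|N(u)-N(v)\|_{3/2,\infty}
\leq C(\varepsilon+\rho)\sup_t\|u-v\|_{3,\infty}.
\]
Choose $\rho$, and then decrease $\delta$, so that $C(\delta+\rho)<1$ and
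$\sup_t\|u(t)\|_{3,\infty}\leq\rho$. This proves (ii). If $\eta,\omega$
have period $l$, then $u(\cdot+l)$ is a solution with the same bound, so it
equals $u$.
\medskip

\noindent{\bf 3.4. Time derivative and pressure}
\medskip

This subsection proves (iii) and is not needed for Theorem \ref{main2}.
Since $D_R$ is bounded, we may assume $r>3$. By (i) and \eqref{bound}, the
function $g=\Div N(u)$ is weakly continuous in $L^r(D)$, with norm at most
$C\varepsilon$. By \eqref{dt}, \eqref{duh} and Fubini's theorem, $u$ is on
$(\tau,\tau+2)$ a primitive in $W^{-1,r}(D_R)$ of
\[
Pg(t)+\partial_tT(t,\tau)u(\tau)+\int_\tau^t\partial_tT(t,s)Pg(s)\,ds.
\]
The first term is weakly continuous and the second is continuous. The third
is continuous too: for fixed $t_1<t$, its part over $(\tau,t_1)$ is
continuous by dominated convergence, and the remainder is
$O((t-t_1)^{(1-1/r)/2})$. Hence $u\in C^1_w(\R;W^{-1,r}(D_R))$, and the
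choice $\tau=t-1$ gives
$\|\partial_tu(t)\|_{W^{-1,r}(D_R)}\leq C\varepsilon$.

Consequently
\[
\ell(t):=\Delta u+a\cdot\nabla u-\omega\times u+g-\partial_tu
\]
is weakly continuous in $W^{-1,r}(D_R)$, with norm at most $C\varepsilon$.
Differentiating \eqref{weak} with $\Psi$ independent of time shows that
$\ell(t)$ annihilates $C^\infty_{0,\sigma}(D_R)$. On a bounded Lipschitz
domain, such a functional is the gradient of a unique $p(t)\in L^r$ with
mean zero, and $\ell\mapsto p$ is bounded and linear
\cite[Chapter II, Lemma 2.2.2]{So}. This gives the weak continuity of $p$
and its bound. The pressures for different radii differ by functions of $t$
alone, so $p$ extends to $D$. This proves (iii). If $u,\eta,\omega$ have
period $l$, so do $\ell$ and $p$, which completes (iv).
\hfill$\Box$

\section{Proof of Theorem \ref{main2}}

\noindent{\bf 4.1. The wake}
\medskip

By \eqref{bound} it suffices to estimate $W$. Fix $(x,t)$, write
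$\zeta=\zeta(t)$, and set
\[
Q(\sigma)=(1+|x+\sigma\zeta|^2+\sigma)^{1/2},\qquad
S(\sigma)=\tfrac12+|\zeta|Q(\sigma)+\zeta\cdot(x+\sigma\zeta)\geq\tfrac12
\]
for $\sigma\geq0$. By \eqref{xi} and \eqref{M},
$|x+\sigma\zeta|\leq|\xi_{t-\sigma,t}(x)|+M$. Therefore
\[
Q(\sigma)\leq(1+M)\big(1+|\xi_{t-\sigma,t}(x)|^2+\sigma\big)^{1/2}.
\]
Direct differentiation gives $Q'=S/Q-|\zeta|$ and $S'=|\zeta|S/Q$. Hence
$(QS)'=S^2/Q$, that is, $Q^{-3}=-\big(1/(QS)\big)'$. We conclude that
\[
W(x,t)\leq(1+M)^3\int_0^\infty\frac{d\sigma}{Q^3}
=\frac{(1+M)^3}{Q(0)S(0)}
\leq\frac{2\sqrt2\,(1+M)^3}{(1+|x|)(1+|\zeta||x|+\zeta\cdot x)}.
\]
This proves \eqref{wake}.
\medskip

\noindent{\bf 4.2. Periodic motions}
\medskip

Let $\eta,\omega$ have period $l$, so that $\Phi(t+l,s+l)=\Phi(t,s)$. Put
$O=\Phi(0,l)$ and $\gamma(t)=\int_0^t\Phi(0,\tau)\eta(\tau)\,d\tau$. Then
$\gamma(t+l)=\gamma(l)+O\gamma(t)$. Since $O$ is orthogonal, we can write
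$\gamma(l)=l\zeta_0+(I-O)x_0$ with $O\zeta_0=\zeta_0$. The function
$\gamma_0(t)=\gamma(t)-t\zeta_0-x_0$ satisfies
$\gamma_0(t+l)=O\gamma_0(t)$, so it is bounded. The vector
$\zeta(t)=\Phi(t,0)\zeta_0$ is $l$-periodic, and
\[
\int_s^t\Phi(t,\tau)\eta(\tau)\,d\tau-(t-s)\zeta(t)
=\Phi(t,0)\big(\gamma_0(t)-\gamma_0(s)\big).
\]
Thus \eqref{M} holds with $M\leq2\sup|\gamma_0|$.
\hfill$\Box$

\end{document}
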